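\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Unique continuation for the Camassa--Holm equation]{On the unique continuation problem for two solutions of the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of determining a solution of the Camassa--Holm equation from its values on a small part of space-time. Earlier results compare a solution with the zero solution. Using Sturm--Liouville theory with singular potentials, we compare two arbitrary bounded conservative solutions, whose velocities are only locally $W_2^1$. We prove that they are identical if they agree on a set of positive measure. For open sets, this settles a problem left open by Linares and Ponce. The solutions are also identical if they agree, together with their energy measures, on one interval at infinitely many times in a compact set, or if one particle has the same position and pressure at such times. Finitely many times do not suffice: distinct strong solutions can agree outside a bounded interval at any prescribed finite set of times.
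\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation
\begin{align}\label{ch}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{align}
was found by Fuchssteiner and Fokas \cite{FF} and derived by Camassa and Holm \cite{CH} as a model for shallow water waves. Its weak form is
\begin{align}\label{weak}
u_t+uu_x+p_x=0,\qquad p-p_{xx}=u^2+\tfrac12u_x^2 .
\end{align}
Here $u$ is the velocity and $p$ is the pressure. Both are real and bounded in $x$. Smooth solutions may break in finite time \cite{CE}, after which they can be continued as conservative solutions. We refer to \cite{BC,HR,BCZ} for the existence and uniqueness of these in $W_2^1(\R)$, and to \cite{HR2,GHR2} for periodic and nondecaying data. The equation is integrable, and its spectral problem is the string equation
\begin{align}\label{string}
-f''+\tfrac14f=\lambda\omega f,\qquad \omega=u-u_{xx}.
\end{align}

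A basic question about such a model is whether a wave is determined by what is observed in a small region. More precisely, if two solutions $u$ and $\tilde u$ agree on a nonempty open subset of space-time, must they be identical? The answer is yes for the Korteweg--de Vries (KdV) equation, by Saut--Scheurer \cite{SS}, and for the Benjamin--Ono equation, by Kenig--Ponce--Vega \cite{KPV}. For KdV there is also a second kind of result: Escauriaza--Kenig--Ponce--Vega \cite{EKPV} showed that $u\equiv\tilde u$ if $u-\tilde u$ decays fast enough at two different times.

For the CH equation, results of both kinds are known when $\tilde u\equiv0$. Himonas--Misio\l ek--Ponce--Zhou \cite{HMPZ} proved that a strong solution vanishes if it is $o(e^{-x})$ as $x\to+\infty$ at two times and its initial slope decays suitably. Linares--Ponce \cite{LP} proved that a Lipschitz solution, decaying or periodic, vanishes identically if it vanishes on an open set. They pointed out that their argument does not reach the difference of two solutions, and that the two-time theorem has the same restriction. Kenig--Pilod--Ponce--Vega \cite{KPPV} list \eqref{ch} among the nonlocal models for which unique continuation is available only with $\tilde u\equiv0$. See \cite{Fr} for extensions of the method of \cite{LP} to other equations. To our knowledge, the problem for two arbitrary solutions has remained open even when both are smooth.

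In this paper, we settle both questions. We work with bounded conservative solutions (Definition \ref{def}), a class which contains the solutions of \cite{LP} and the global solutions of \cite{BC,HR,HR2}. Two such solutions are shown to be identical in each of the following cases:
\begin{enumerate}
\item they agree on a set of positive measure (Theorem \ref{thmA});
\item one particle has the same position and pressure in both, at infinitely many times in a compact set (Theorem \ref{thmB});
\item they agree, together with their energy measures, on a fixed interval at infinitely many times in a compact set (Theorem \ref{thmC}).
\end{enumerate}
On the other hand, the two-time theorem is false for differences, and so is its analogue for any finite number of times (Theorem \ref{thmD}).

Passing from one solution to two changes the nature of the problem. The proof in \cite{LP} rests on the sign of $u^2+\frac12u_x^2$, which is lost in a difference. No local argument can replace it, since the peakon $ce^{-|x-ct|}$ agrees for $x<ct$ with the unbounded solution $ce^{x-ct}$. We therefore treat the question as an inverse spectral problem for \eqref{string}, in which $\omega$ is a distribution of no fixed sign. We follow the approach of Liu--Lyu--Wei--Yang \cite{LLWY} to a string with a piecewise $W_2^1$ density. They change the independent variable, absorb the resulting $W_2^{-1}$ potential into a quasi-derivative, and show that the Weyl--Titchmarsh function determines the medium. In our problem a Lagrangian label takes the place of their Liouville variable, and no spectral data are given. The missing data are supplied by the time evolution. Along a particle path, the Weyl--Titchmarsh functions satisfy a Riccati equation which involves only $u$ and $p$ and has a pole at $\lambda=0$. Since they are analytic at $\lambda=0$, all their Taylor coefficients can be computed from local values of the solution.

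Several of our tools come from earlier work. The quasi-derivative is that of Savchuk--Shkalikov \cite{SaSh}. The reduction of \eqref{string} to a string and to a canonical system is due to Beals--Sattinger--Szmigielski \cite{BSS} and Eckhardt--Kostenko \cite{EK1}; see \cite{E,EK2} for the resulting inverse spectral transform and \cite{LL} for an interior inverse problem for multipeakons. Power series solutions of the Riccati equation are a classical source of conservation laws \cite{FS}. Inverse scattering was applied to unique continuation for KdV by Zhang \cite{Z}, and Sakhnovich \cite{Sa} used the evolution of a Weyl function to recover initial data from boundary values for the nonlinear Schr\"odinger equation.

The paper is organized as follows. Section 2 defines the class of solutions and rewrites \eqref{string} in the Lagrangian variable. Section 3 constructs the decaying solutions and derives the low-energy expansion. Section 4 shows that the Weyl--Titchmarsh functions at one point determine the solution everywhere. Section 5 treats sets of positive measure, and Section 6 treats discrete sets of times.

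\section{Liouville transformation}

Throughout, $I$ is an open time interval and $K$ denotes a compact subinterval of $I$. For a smooth solution with $\omega>0$, the density $\sqrt\omega\,dx$ is transported by the flow, so the Liouville variable of \eqref{string} is a label for the particles. Particle labels still exist when $\omega$ is rough and changes sign. We use the description of Holden--Raynaud \cite{HR}, in which $y(\xi,t)$ is the position of the particle $\xi$.

\begin{definition}\label{def}
Let $y,U,P,Q$ be continuous real functions of $(\xi,t)\in\R\times I$, and let $h$ be measurable. Assume the following.
\begin{enumerate}
\item[(i)] On compact sets, $y,U,P,Q$ are uniformly Lipschitz in $\xi$ and $h$ is bounded. The functions $U$ and $P$ are bounded on every $\R\times K$, and $y\to\pm\infty$ as $\xi\to\pm\infty$.
\item[(ii)] We have $y_t=U$ and $U_t=-Q$. For almost every $\xi$ and all $t$, suitable representatives of the $\xi$-derivatives satisfy
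\begin{gather}
P_\xi=Qy_\xi,\qquad Q_\xi=(P-U^2)y_\xi-\tfrac12h,\label{L1}\\
y_{\xi t}=U_\xi,\qquad U_{\xi t}=-Q_\xi,\qquad h_t=2(U^2-P)U_\xi,\label{L2}\\
y_\xi\ge0,\qquad h\ge0,\qquad y_\xi+h>0,\qquad y_\xi h=U_\xi^2 .\label{L3}
\end{gather}
\end{enumerate}
Define $u$ and $p$ by $u(y(\xi,t),t)=U(\xi,t)$ and $p(y(\xi,t),t)=P(\xi,t)$, and let $\nu(t)$ be the image of $h\,d\xi$ under $y(\cdot,t)$. We call $(u,\nu)$ a \emph{bounded conservative solution} on $I$, and $u^2dx+\nu$ its energy measure.
\end{definition}

The functions $u$ and $p$ are well defined because $U_\xi=P_\xi=0$ where $y_\xi=0$.

\begin{remark}\label{classes}
The definition covers the usual classes of solutions.

(a) Let $u\in L^\infty_{\rm loc}(I;W^1_\infty(\R))$ be a weak solution of \eqref{weak}. This includes the decaying and periodic solutions of \cite{LP}, and all strong solutions in $W_2^s$ with $s>3/2$. Then $p\in L^\infty_{\rm loc}(I;W^2_\infty(\R))$, $u$ is locally Lipschitz in $(x,t)$, and its flow $y$ is bi-Lipschitz in $\xi$. Let $U,P,Q$ be the values of $u,p,p_x$ along the flow, and put $h=U_\xi^2/y_\xi$. The chain rule gives \eqref{L1}--\eqref{L3}. Since $y_\xi$ and $h$ are Lipschitz in $t$, the formula $p=\frac12e^{-|\cdot|}*(u^2+\frac12u_x^2)$, written in the variable $\xi$, shows that $P$ and $Q$ are continuous.

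(b) Every $u_0\in W_2^1(\R)$ generates a global conservative solution \cite{BC,HR}, and it is unique \cite{BCZ}. In \cite{HR} (see also \cite[Section 2]{GHR1}) it is given by functions $(y,U,H)$ with $y_t=U$, $U_t=-Q$, $H_t=U^3-2PU$ and $y_\xi H_\xi=y_\xi^2U^2+U_\xi^2$. These satisfy Definition \ref{def} with $h=H_\xi-U^2y_\xi$. The periodic solutions of \cite{HR2} are given by the same system.

(c) If the term $2\kappa u_x$ is added to the left side of \eqref{ch}, then $u(x-\kappa t,t)+\kappa$ solves \eqref{ch}. As no decay is required in Definition \ref{def}, the equation with linear dispersion is included.
\end{remark}

Let $\xi(x,t)=\min\{\xi:y(\xi,t)=x\}$. For a function $G(\xi,t)$, put $G^e(x,t)=G(\xi(x,t),t)$. Then $u=U^e$, $p=P^e$, and
\begin{align}\label{subst}
\int_{x_1}^{x_2}G^e\,dx=\int_{\xi(x_1,t)}^{\xi(x_2,t)}G\,y_\xi\,d\xi .
\end{align}

\begin{lemma}\label{basic}
Let $(u,\nu)$ be a bounded conservative solution.
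\par{\rm(i)} There is a constant $C$ such that, for $t\in K$ and $x\in\R$,
\begin{align}\label{uloc}
\int_{\{x\le y\le x+1\}}\bigl(y_\xi+|U_\xi|+h\bigr)\,d\xi\le C .
\end{align}
\par{\rm(ii)} For every $t$, $u(\cdot,t)$ is locally $W_2^1$, and $U_\xi=u_x(y,t)y_\xi$ almost everywhere.
\par{\rm(iii)} For almost every $t$, $y_\xi(\cdot,t)>0$ almost everywhere. At such times $\nu(t)=u_x^2\,dx$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$, two integrations by parts in \eqref{L1} give
\[
\int\psi(y)h\,d\xi=2\int\bigl((p-u^2)\psi-p\psi''\bigr)\,dx .
\]
Take for $\psi$ the translates of one nonnegative function equal to $1$ on $[0,1]$. Since $|U_\xi|\le\frac12(y_\xi+h)$, we obtain (i).

Let $v=(U_\xi/y_\xi)^e$, where the quotient is taken to be $0$ if $y_\xi=0$. By \eqref{subst} and \eqref{L3}, $v$ is locally square integrable and $u$ is a primitive of $v$. This gives (ii).

For almost every $\xi$, the function $t\mapsto y_\xi$ is $C^2$, and at each of its zeros $y_{\xi tt}=h/2>0$. So its zeros are isolated, and Fubini's theorem gives the first part of (iii). The second part follows from $h=u_x(y,t)^2y_\xi$.
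\end{proof}

The potential in \eqref{string} is $\frac14-\lambda u+\sigma'$ with $\sigma=\lambda u_x$. As in \cite{LLWY}, introduce the quasi-derivative $f^{[1]}=f'-\sigma f$. Then \eqref{string} reads
\[
f'=\lambda u_xf+f^{[1]},\qquad (f^{[1]})'=\bigl(\tfrac14-\lambda u-\lambda^2u_x^2\bigr)f-\lambda u_xf^{[1]} .
\]
The substitution $x=y(\xi,t)$ leads to the following system for $F=(f,f^{[1]})^T$, whose coefficients are locally bounded even at breaking times:
\begin{align}\label{A}
F_\xi=AF,\qquad A=\begin{pmatrix}\lambda U_\xi&y_\xi\\ a&-\lambda U_\xi\end{pmatrix},\qquad a=\bigl(\tfrac14-\lambda U\bigr)y_\xi-\lambda^2h .
\end{align}
For $\lambda\ne0$, the second equation of the Lax pair takes the form
\begin{align}\label{B}
F_t=BF,\qquad B=\begin{pmatrix}0&-\frac1{2\lambda}\\ b&0\end{pmatrix},\qquad b=-\frac1{8\lambda}+\frac U2+\lambda(P-U^2).
\end{align}

\begin{lemma}\label{lax}
Let $\lambda\neq0$. Assume that $F$ solves \eqref{B} for every $\xi$ and solves \eqref{A} at one time $t_0$. Then $F$ solves \eqref{A} at every time.
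\end{lemma}

\begin{proof}
We first check that $Z:=A_t-B_\xi+AB-BA$ vanishes. By \eqref{L1} and \eqref{L2},
\[
Z_{11}=-Z_{22}=\lambda U_{\xi t}+by_\xi+\frac a{2\lambda}=0,\qquad Z_{12}=y_{\xi t}-U_\xi=0 .
\]
Also $Z_{21}=a_t-b_\xi-2\lambda bU_\xi=0$, because
\begin{align*}
a_t&=\lambda Qy_\xi+\bigl(\tfrac14-\lambda U+2\lambda^2(P-U^2)\bigr)U_\xi,\\
b_\xi&=\lambda Qy_\xi+\bigl(\tfrac12-2\lambda U\bigr)U_\xi,\\
2\lambda b&=-\tfrac14+\lambda U+2\lambda^2(P-U^2).
\end{align*}
Since $B$ and $F(\cdot,t_0)$ are locally Lipschitz in $\xi$, so is $F$. Differentiating the integral form of \eqref{B} in $\xi$, we find for almost every $\xi$ that $G=F_\xi-AF$ satisfies $G_t=BG-ZF=BG$. As $G=0$ at $t_0$, it vanishes for all $t$.
\end{proof}

\section{Sturm--Liouville problem with singular potentials}

In this section, we study the solutions of \eqref{A} which decay at one end of the line, for $\lambda$ near $0$. The quotient $m=f^{[1]}/f$ of a solution obeys
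\begin{align}\label{ricx}
m_\xi=\bigl(\tfrac14-\lambda U-m^2\bigr)y_\xi-2\lambda U_\xi m-\lambda^2h .
\end{align}

\begin{lemma}\label{weyl}
For every $K$ there is $r>0$ with the following property. For $t\in K$ and $|\lambda|<r$, equation \eqref{ricx} has solutions $m_\pm(\xi,t,\lambda)$ on $\R$ which are analytic in $\lambda$ and satisfy
\begin{align}\label{mbound}
\bigl|m_\pm\pm\tfrac12\bigr|\le\tfrac18,\qquad m_\pm(\xi,t,0)=\mp\tfrac12 .
\end{align}
Moreover,
\[
F_\pm=f_\pm\begin{pmatrix}1\\ m_\pm\end{pmatrix},\qquad f_\pm=\exp\int_0^\xi(\lambda U_\eta+m_\pm y_\eta)\,d\eta,
\]
solve \eqref{A}, and $F_\pm=O(e^{-3|y|/8})$ as $\xi\to\pm\infty$.
\end{lemma}

\begin{proof}
The function $m_+=-\frac12+\theta$ solves \eqref{ricx} if $\theta=\Gamma\theta$, where
\[
(\Gamma\theta)(\xi)=\int_\xi^\infty e^{y(\xi)-y(\eta)}\bigl[(\theta^2+\lambda U)y_\eta+\lambda(2\theta-1)U_\eta+\lambda^2h\bigr]\,d\eta .
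\]
We have $\int_\xi^\infty e^{y(\xi)-y(\eta)}y_\eta\,d\eta=1$. By \eqref{uloc}, there is a constant $C_1$ such that
\[
\int_\xi^\infty e^{y(\xi)-y(\eta)}\bigl(|U|y_\eta+|U_\eta|+h\bigr)\,d\eta\le C_1,\qquad \xi\in\R,\ t\in K .
\]
Let $|\lambda|<r=1/(1+32C_1)$. On the ball $\|\theta\|_\infty\le\frac18$ of continuous functions,
\[
\|\Gamma\theta\|_\infty\le\tfrac1{64}+2C_1r\le\tfrac18,\qquad
\|\Gamma\theta_1-\Gamma\theta_2\|_\infty\le\bigl(\tfrac14+2C_1r\bigr)\|\theta_1-\theta_2\|_\infty .
\]
Hence $\Gamma$ is a contraction. The iterates $\Gamma^n0$ are polynomials in $\lambda$ which vanish at $\lambda=0$, and they converge uniformly. This gives $m_+$.

The reflection
\begin{align}\label{reflect}
(y,U,h,m)(\xi)\longmapsto(-y,U,h,-m)(-\xi)
\end{align}
preserves \eqref{ricx}, and it gives $m_-$ after decreasing $r$ if necessary. Equation \eqref{A} for $F_\pm$ follows from \eqref{ricx}. The decay follows from \eqref{mbound} and the boundedness of $U$.
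\end{proof}

We call $m_\pm$ the Weyl--Titchmarsh functions. As germs at $\lambda=0$ they do not depend on $K$, and we write
\[
m_\pm(\xi,t,\lambda)=\sum_{k=0}^\infty m_{\pm,k}(\xi,t)\lambda^k .
\]
By Cauchy's estimates and \eqref{ricx}, each $m_{\pm,k}$ is bounded on $\R\times K$ and uniformly Lipschitz in $\xi$ on compact sets.

\begin{lemma}\label{evol}
For $t\in K$ and $0<|\lambda|<r$, both $m=m_+$ and $m=m_-$ satisfy
\begin{align}\label{rict}
2\lambda m_t=m^2-\tfrac14+\lambda U+2\lambda^2(P-U^2).
\end{align}
\end{lemma}

\begin{proof}
Fix $t_0\in K$, and let $F$ solve \eqref{B} with $F(\cdot,t_0)=F_\pm(\cdot,t_0)$. By Lemma \ref{lax}, $F(\cdot,t)$ solves \eqref{A}. It tends to $0$ as $\xi\to\pm\infty$, because $B$ is bounded on $\R\times K$. Since $\tr A=0$, the determinant of $F(\cdot,t)$ and $F_\pm(\cdot,t)$ is independent of $\xi$, so it is zero. Thus $F(\cdot,t)$ is a nonzero multiple of $F_\pm(\cdot,t)$, and $m_\pm$ is the quotient of the components of $F$. Now \eqref{B} gives $m_t=b+m^2/(2\lambda)$, which is \eqref{rict}.
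\end{proof}

The low-energy expansion can now be computed along a single particle path.

\begin{lemma}\label{expansion}
The coefficients satisfy
\begin{gather}
m_{\pm,1}=\pm U,\qquad m_{\pm,2}=2Q\pm(2P-U^2),\label{first}\\
\pm m_{\pm,k+1}=-2\partial_tm_{\pm,k}+\sum_{j=1}^km_{\pm,j}\,m_{\pm,k+1-j},\qquad k\ge2 .\label{recur}
\end{gather}
The functions $y,U,P,Q,m_{\pm,k}$ are $C^\infty$ in $t$, and their time derivatives are continuous in $(\xi,t)$. For almost every $\xi$, the functions $y_\xi,U_\xi,h$ are $C^\infty$ in $t$, with time derivatives bounded on compact sets.
\end{lemma}

\begin{proof}
Integrate \eqref{rict} in time and apply Cauchy's formula on $|\lambda|=r/2$. This shows that each $m_{\pm,k}$ is Lipschitz in $t$, hence jointly continuous, and then that it is $C^1$ in $t$. Comparing powers of $\lambda$, and using $2m_{\pm,0}=\mp1$ and $U_t=-Q$, we obtain \eqref{first} and \eqref{recur}.

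By \eqref{first}, $U,P,Q$ are polynomials in $m_{+,1}$, $m_{+,2}$ and $m_{-,2}$. Together with $\partial_tm_{\pm,1}=\mp Q$ and \eqref{recur}, this shows that the time derivative of each coefficient is a polynomial in finitely many coefficients. By induction the same holds for time derivatives of every order. The remaining assertions follow from $y_t=U$ and the linear system \eqref{L2}.
\end{proof}

\section{Weyl--Titchmarsh function}

From now on, $(u,\nu)$ and $(\tilde u,\tilde\nu)$ are two bounded conservative solutions on the same interval $I$. Objects built from the second one carry a tilde. We call the solutions \emph{identical} if $u=\tilde u$ on $\R\times I$ and $\nu(t)=\tilde\nu(t)$ for all $t\in I$.

We need the uniqueness theorem of de Branges \cite{dB}; see also \cite{W} and \cite[Chapters 3 and 5]{R}.

\begin{lemma}[de Branges]\label{dB}
Let $\mathcal H$ be a real, symmetric, nonnegative, locally integrable $2\times2$ matrix function on $[\xi_0,\infty)$, with $\tr\mathcal H>0$ almost everywhere and $\int_{\xi_0}^\infty\tr\mathcal H=\infty$. For $\operatorname{Im}\lambda>0$, the system
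\begin{align}\label{can}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y_\xi=\lambda\mathcal HY
\end{align}
has, up to a constant factor, exactly one nontrivial solution with $\int_{\xi_0}^\infty Y^*\mathcal HY<\infty$. The function $w(\lambda)=Y_2(\xi_0)/Y_1(\xi_0)$ is analytic or identically $\infty$. If another such matrix $\tilde{\mathcal H}$ on $[\tilde\xi_0,\infty)$ has the same $w$, then there is an increasing homeomorphism $\tau:[\xi_0,\infty)\to[\tilde\xi_0,\infty)$ such that
\begin{align}\label{tau}
\int_{\xi_0}^\xi\mathcal H=\int_{\tilde\xi_0}^{\tau(\xi)}\tilde{\mathcal H},\qquad\xi\ge\xi_0 .
\end{align}
\end{lemma}

The next lemma adapts the transformation of \cite{EK1} to the variable $\xi$.

\begin{lemma}\label{onetime}
Assume that, for some labels $\xi_0,\tilde\xi_0$, some $t_0\in I$ and all small $\lambda$,
\begin{align}\label{same}
y(\xi_0,t_0)=\tilde y(\tilde\xi_0,t_0),\qquad m_\pm(\xi_0,t_0,\lambda)=\tilde m_\pm(\tilde\xi_0,t_0,\lambda).
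\end{align}
Then $u(\cdot,t_0)=\tilde u(\cdot,t_0)$ and $\nu(t_0)=\tilde\nu(t_0)$.
\end{lemma}

\begin{proof}
We omit $t_0$ from the notation and translate so that $y(\xi_0)=0$. By \eqref{first}, $u(0)=\tilde u(0)$. For a solution $F$ of \eqref{A}, put
\[
Y_1=e^{y/2}f,\qquad Y_2=\lambda^{-1}e^{-y/2}\bigl(f^{[1]}+(\tfrac12-\lambda U)f\bigr).
\]
Differentiation shows that $Y$ solves \eqref{can} with
\[
\mathcal H=\begin{pmatrix}e^{-y}(U^2y_\xi+2UU_\xi+h)&Uy_\xi+U_\xi\\ Uy_\xi+U_\xi&e^yy_\xi\end{pmatrix}.
\]
Here $\det\mathcal H=y_\xi h-U_\xi^2$. Also $\mathcal H_{22}>0$ where $y_\xi>0$, and $\mathcal H=\diag(e^{-y}h,0)$ with $h>0$ where $y_\xi=0$. Since $\int_{\xi_0}^\infty\mathcal H_{22}=\infty$, Lemma \ref{dB} applies.

Take $F=F_+$ and a small $\lambda$ with $\operatorname{Im}\lambda>0$. Then $Y^*\mathcal HY\le C_\lambda|f_+|^2(y_\xi+h)$, which is integrable on $[\xi_0,\infty)$ by Lemma \ref{weyl} and \eqref{uloc}. Therefore
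\[
w(\lambda)=\frac{m_+(\xi_0,\lambda)+\frac12}{\lambda}-u(0).
\]
By \eqref{same} and analytic continuation, $w=\tilde w$. So \eqref{tau} holds.

The $(2,2)$ entry of \eqref{tau} gives $y=\tilde y\circ\tau$. The $(1,2)$ entry then gives
\[
(u-\tilde u)(x)+\int_0^x(u-\tilde u)\,ds=0,\qquad x\ge0,
\]
so $u=\tilde u$ on $[0,\infty)$. The $(1,1)$ entry now reduces to
\[
\int_{\xi_0}^\xi e^{-y}h\,d\eta=\int_{\tilde\xi_0}^{\tau(\xi)}e^{-\tilde y}\tilde h\,d\eta .
\]
Hence the image under $y$ of the measure $h\,d\xi$ on $[\xi_0,\infty)$ equals the image under $\tilde y$ of $\tilde h\,d\xi$ on $[\tilde\xi_0,\infty)$. By \eqref{reflect}, $m_-$ gives the same conclusions on the left half-line. Adding the two parts completes the proof.
\end{proof}

To pass to other times, we apply the method of spectral mappings \cite{FY} to the time equation \eqref{B}. The argument is modelled on the proof of \cite[Theorem 4.1]{LLWY}.

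\begin{theorem}\label{unique}
If \eqref{same} holds, then the two solutions are identical.
\end{theorem}

\begin{proof}
Let $K\ni t_0$, and evaluate all functions at the labels $\xi_0$ and $\tilde\xi_0$ respectively. Let $S(t,\lambda)$ be the matrix solution of \eqref{B} which equals the identity at $t_0$. Then $\det S=1$, and
\[
R(t,\lambda)=S(t,\lambda)\tilde S(t,\lambda)^{-1}
\]
is analytic in $\lambda\in\C\setminus\{0\}$.

We first consider small $\lambda$. Put
\[
\Phi(t)=\begin{pmatrix}1&1\\ m_+&m_-\end{pmatrix},\qquad e_\pm(t)=\exp\Bigl(-\frac1{2\lambda}\int_{t_0}^tm_\pm\,ds\Bigr).
\]
By \eqref{rict},
\begin{align}\label{SPhi}
S(t)\Phi(t_0)=\Phi(t)\diag(e_+,e_-).
\end{align}
Since $\Phi(t_0)=\tilde\Phi(t_0)$, it follows that
\[
R=\Phi(t)\diag(e_+/\tilde e_+,\,e_-/\tilde e_-)\,\tilde\Phi(t)^{-1}.
\]
By \eqref{mbound}, $\tilde\Phi(t)$ is invertible and $m_\pm-\tilde m_\pm$ vanishes at $\lambda=0$. So the right side is analytic at $\lambda=0$, and $R$ is entire.

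We next consider $|\lambda|\ge1$. Let $D=\diag(1,\lambda)$. The matrix $D^{-1}BD$ has off-diagonal entries $-\frac12$ and $b/\lambda$, so it is bounded for $t\in K$. Hence $D^{-1}SD$, $D^{-1}\tilde S^{-1}D$ and $D^{-1}RD$ are bounded. In particular $R_{11}=O(1)$ and $R_{12}=O(1/\lambda)$. By Liouville's theorem, $R_{12}=0$ and $R_{11}=\gamma(t)$ does not depend on $\lambda$.

Thus $S_{1j}=\gamma\tilde S_{1j}$ for $j=1,2$. Since $S_{2j}=-2\lambda\partial_tS_{1j}$, and likewise for $\tilde S$, we get $\det S=\gamma^2\det\tilde S$. As $\gamma$ is continuous and $\gamma(t_0)=1$, we conclude that $\gamma\equiv1$ and $S=\tilde S$.

Consequently $b=\tilde b$ for all $\lambda\ne0$, so $U=\tilde U$ and $y=\tilde y$ along the two paths. By \eqref{SPhi}, also $m_\pm=\tilde m_\pm$ along them. Therefore \eqref{same} holds with $t_0$ replaced by any $t\in K$. Since $K$ is arbitrary, Lemma \ref{onetime} finishes the proof.
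\end{proof}

Write $M_\pm=m_\pm^e$ and $M_{\pm,k}=m_{\pm,k}^e$. By Theorem \ref{unique}, the two solutions are identical as soon as there is one point $(x_0,t_0)$ with
\begin{align}\label{goal}
M_{\pm,k}(x_0,t_0)=\tilde M_{\pm,k}(x_0,t_0)\qquad\text{for all }k\ge1 .
\end{align}

\section{Unique continuation from a set of positive measure}

In this section, we solve the problem of Linares and Ponce. We first transfer the derivative along particle paths to the variables $(x,t)$.

\begin{lemma}\label{sobolev}
Let $G$ be one of $U$, $Q$, $m_{\pm,k}$, and let $g=G^e$. Then $g$ is locally $W_1^1$ on $\R\times I$, and almost everywhere
\[
g_x=(G_\xi/y_\xi)^e,\qquad g_t+ug_x=(G_t)^e .
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\R\times I)$ and $\Psi(\xi,t)=\psi(y(\xi,t),t)$. Then $\Psi$ has compact support, and
\[
\psi_x(y,t)\,y_\xi=\Psi_\xi,\qquad\psi_t(y,t)\,y_\xi=(\Psi y_\xi)_t-(U\Psi)_\xi .
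\]
Multiplying by $G$, using \eqref{subst} and integrating by parts, we obtain
\begin{align*}
\iint g\psi_x\,dx\,dt&=-\iint G_\xi\Psi\,d\xi\,dt,\\
\iint g\psi_t\,dx\,dt&=-\iint(G_ty_\xi-UG_\xi)\Psi\,d\xi\,dt .
\end{align*}
By Lemma \ref{basic}(iii), $y_\xi>0$ almost everywhere, so \eqref{subst} turns the right sides into integrals in $(x,t)$. The resulting derivatives are locally integrable, because $G_\xi$ and $G_t$ are locally bounded.
\end{proof}

\begin{theorem}\label{thmA}
Assume that $u=\tilde u$ on a set $\Omega\subset\R\times I$ of positive Lebesgue measure. Then the two solutions are identical.
\end{theorem}

\begin{proof}
All equalities in this proof hold almost everywhere on $\Omega$. The gradient of a locally $W_1^1$ function vanishes almost everywhere on its zero set. Hence, for any $G$ in Lemma \ref{sobolev},
\begin{align}\label{step}
G^e=\tilde G^e\quad\Longrightarrow\quad\partial_xG^e=\partial_x\tilde G^e\ \text{ and }\ (G_t)^e=(\tilde G_t)^e .
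\end{align}
Taking $G=U$, we get $u_x=\tilde u_x$ and $Q^e=\tilde Q^e$. Taking $G=Q$, and noting that
\[
\partial_xQ^e=p-u^2-\tfrac12u_x^2
\]
by \eqref{L1} and \eqref{L3}, we get $p=\tilde p$. By \eqref{first}, $M_{\pm,k}=\tilde M_{\pm,k}$ for $k=1,2$.

Suppose that this equality holds for all indices up to some $k\ge2$. Then \eqref{step} with $G=m_{\pm,k}$ and the recursion \eqref{recur} give it for $k+1$. Only countably many null sets are discarded in this induction, so \eqref{goal} holds at almost every point of $\Omega$. Theorem \ref{unique} now applies.
\end{proof}

\begin{remark}
By Remark \ref{classes}(a), two solutions in the class of \cite{LP} which agree on an open subset of $\R\times[0,T]$ agree on $\R\times(0,T)$, and by continuity on $\R\times[0,T]$. The same holds on the circle. Comparing a solution with its translates gives further consequences. For example, a bounded conservative solution on $I=\R$ which is periodic in time on a set of positive measure, in the sense that $u(x,t+T)=u(x,t)$ there, is periodic in time everywhere.
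\end{remark}

\begin{remark}
Neither of the two hypotheses on the solutions can be dropped. The need for boundedness is shown by the solution $ce^{x-ct}$ from the introduction. The stumpons of Lenells \cite{Le} are bounded, nonconstant weak solutions which agree with a constant solution on an open set. They are not conservative \cite{GG}.
\end{remark}

\section{Unique continuation from a discrete set of times}

In this section, the solutions are compared only at a sequence of times
\begin{align}\label{times}
t_n\to t_*\in I,\qquad t_n\ne t_* .
\end{align}
Every infinite subset of a compact interval $K\subset I$ contains such a sequence. We call a sequence of numbers \emph{negligible} if it is $O(|t_n-t_*|^l)$ for every $l$. Taylor's formula gives the following fact.

\begin{lemma}\label{flat}
If $\ell\in C^\infty(I)$ and $\ell(t_n)$ is negligible, then $\ell$ and all its derivatives vanish at $t_*$. In particular, $\ell'(t_n)$ is negligible.
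\end{lemma}

\begin{proof}
If $\ell^{(j)}(t_*)$ were the first nonzero derivative, then $|\ell(t_n)|$ would be comparable to $|t_n-t_*|^j$. So all derivatives vanish at $t_*$, and the last assertion is Taylor's formula for $\ell'$.
\end{proof}

We begin with data carried by one particle.

\begin{theorem}\label{thmB}
Assume that \eqref{times} holds and that, for some labels $\xi_0,\tilde\xi_0$ and all $n$,
\[
y(\xi_0,t_n)=\tilde y(\tilde\xi_0,t_n),\qquad P(\xi_0,t_n)=\tilde P(\tilde\xi_0,t_n).
\]
Then the two solutions are identical.
\end{theorem}

\begin{proof}
By Lemmas \ref{expansion} and \ref{flat}, the functions $y$ and $P$ along the two paths have the same Taylor series at $t_*$. Since $U=y_t$ and $Q=-y_{tt}$, formulas \eqref{first} and \eqref{recur} express each $m_{\pm,k}$ as a universal polynomial in $y,P$ and their time derivatives. Hence \eqref{same} holds at $t_*$, and Theorem \ref{unique} applies.
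\end{proof}

The path alone would not be enough, since the particle at the origin stays at rest for every odd strong solution.

We next fix an interval in space. In this case the pressure is not observed, and we eliminate it by a conservation law.

\begin{lemma}\label{law}
Let $\psi\in C_c^\infty(\R)$, let $M=M_+$ or $M=M_-$, and put
\[
L(t,\lambda)=\int\psi\,(M+\lambda u_x)\,dx .
\]
The Taylor coefficients of $L$ in $\lambda$ are $C^\infty$ in $t$. For every $t\in K$ and $0<|\lambda|<r$,
\begin{align}\label{Lt}
L_t=\int\psi'\Bigl(u\,(M+\lambda u_x)+\frac M{2\lambda}\Bigr)\,dx .
\end{align}
\end{lemma}

\begin{proof}
By \eqref{subst} and Lemma \ref{basic}(ii),
\[
L=\int\psi(y)\,(my_\xi+\lambda U_\xi)\,d\xi .
\]
For $t\in K$ the integrand is supported in a fixed compact set, so the smoothness follows from Lemma \ref{expansion}. By \eqref{L1}, \eqref{L2}, \eqref{rict} and \eqref{ricx},
\[
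(my_\xi+\lambda U_\xi)_t=\frac{m^2-\frac14+\lambda U}{2\lambda}\,y_\xi+mU_\xi+\frac\lambda2h=-\frac{m_\xi}{2\lambda}.
\]
Differentiating under the integral sign and integrating this term by parts gives \eqref{Lt}.
\end{proof}

\begin{theorem}\label{thmC}
Assume that \eqref{times} holds. Let $J$ be a nonempty open interval such that, for all $n$,
\[
u(\cdot,t_n)=\tilde u(\cdot,t_n)\quad\text{and}\quad\nu(t_n)=\tilde\nu(t_n)\qquad\text{on }J .
\]
Then the two solutions are identical.
\end{theorem}

\begin{proof}
We may assume that $J$ is bounded and that all $t_n$ lie in one $K$. Fix a sign, write $M=M_\pm$, and put
\[
\Delta=M-\tilde M=\sum_{k\ge0}\Delta_k\lambda^k,\qquad\Delta_0=0 .
\]

Integrating \eqref{ricx} and using \eqref{subst}, we have
\[
M(x_2)-M(x_1)=\int_{x_1}^{x_2}\bigl(\tfrac14-\lambda u-M^2-2\lambda u_xM\bigr)\,dx-\lambda^2\nu([x_1,x_2)).
\]
At time $t_n$, the measures cancel in the difference. So $\Delta(\cdot,t_n,\lambda)$ is absolutely continuous on $J$, and
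\begin{align}\label{Dx}
\Delta_x=-(M+\tilde M+2\lambda u_x)\Delta .
\end{align}
Fix a nonnegative $\psi\in C_c^\infty(J)$ with $\psi\not\equiv0$, and let $\ell_k(t)$ be the coefficient of $\lambda^k$ in $L-\tilde L$. By Lemma \ref{law}, $\ell_k\in C^\infty(I)$ and
\begin{align}\label{ell}
\ell_k(t_n)=\int\psi\Delta_k\,dx,\qquad\ell_k'(t_n)=\int\psi'\bigl(u\Delta_k+\tfrac12\Delta_{k+1}\bigr)\,dx,
\end{align}
where the integrands are taken at time $t_n$.

We claim that $\sup_J|\Delta_k(\cdot,t_n)|$ is negligible for every $k$. This is clear for $k=0$. Suppose that it holds for all indices up to $k$. Then $\ell_k(t_n)$ is negligible, and by Lemma \ref{flat} so is $\ell_k'(t_n)$. By \eqref{ell},
\begin{align}\label{neg}
\int\psi'\,\Delta_{k+1}(\cdot,t_n)\,dx\quad\text{is negligible.}
\end{align}
On the other hand, the coefficient of $\lambda^{k+1}$ in \eqref{Dx} is
\[
\partial_x\Delta_{k+1}=\pm\Delta_{k+1}-2u_x\Delta_k-\sum_{j=1}^{k+1}(M_{\pm,j}+\tilde M_{\pm,j})\Delta_{k+1-j}.
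\]
The functions $M_{\pm,j}$ and $\tilde M_{\pm,j}$ are bounded, and $u_x(\cdot,t_n)$ is bounded in $L^1(J)$ by \eqref{uloc}. So the terms after $\pm\Delta_{k+1}$ have negligible $L^1(J)$ norm. Solving the equation, we get
\[
\Delta_{k+1}(x,t_n)=c_ne^{\pm x}+\varepsilon_n(x),
\]
with constants $c_n$ and with $\sup_J|\varepsilon_n|$ negligible. Since $\int\psi'e^{\pm x}dx=\mp\int\psi e^{\pm x}dx\neq0$, it follows from \eqref{neg} that $c_n$ is negligible. This proves the claim.

For any $\chi\in C_c^\infty(J)$, the integral
\[
\int\chi M_{\pm,k}\,dx=\int\chi(y)\,m_{\pm,k}\,y_\xi\,d\xi
\]
is continuous in $t$, and the same is true for the second solution. Letting $n\to\infty$, we obtain $\Delta_k(\cdot,t_*)=0$ almost everywhere on $J$, for every $k$ and both signs. Hence \eqref{goal} holds at $(x_0,t_*)$ for almost every $x_0\in J$, and Theorem \ref{unique} applies.
\end{proof}

For the solutions in Remark \ref{classes}(a) we have $\nu(t)=u_x^2\,dx$ at every time, so the hypothesis on $\nu$ follows from the one on $u$.

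Finally, we show that infinitely many times are needed. In particular, the theorem of \cite{HMPZ} does not extend to the difference of two solutions.

\begin{theorem}\label{thmD}
Let $t_1,\dots,t_N\in\R$. There are $X>0$ and two distinct global solutions $u,\tilde u\in C(\R;W_2^3(\R))$ of \eqref{ch}, with smooth initial data, such that
\[
u(x,t_j)=\tilde u(x,t_j)\qquad\text{for }|x|\ge X,\ j=1,\dots,N .
\]
\end{theorem}

\begin{proof}
We use the following results of Constantin--Escher \cite{CE}. Let $u_0\in W_2^3(\R)$, and assume that $u_0-u_0''$ is integrable and nonnegative. Then the solution is global, conserves the $W_2^1$ norm, and depends continuously on $u_0$ in $W_2^3$ on compact time intervals. Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$.

Choose linearly independent nonnegative functions $\chi_0,\dots,\chi_{2N}\in C_c^\infty(-1,1)$. For $\alpha$ in the unit sphere $\mathbb S^{2N}\subset\R^{2N+1}$, let $u^\alpha$ be the solution with
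\[
u^\alpha(\cdot,0)=\tfrac12e^{-|\cdot|}*\sum_{i=0}^{2N}(1+\alpha_i)\chi_i .
\]
Different $\alpha$ give different solutions, and $|u^\alpha|\le C$ uniformly in $\alpha$, $x$ and $t$. The momentum $\omega=u^\alpha-u^\alpha_{xx}$ satisfies $\omega_t+u^\alpha\omega_x+2u^\alpha_x\omega=0$, so its support moves with the flow. At the times $t_j$, it therefore lies in $(-X,X)$, where $X=1+C\max_j|t_j|$. Consequently
\[
u^\alpha(x,t_j)=u^\alpha(\pm X,t_j)\,e^{X-|x|}\qquad\text{for }\pm x\ge X .
\]
The map $\alpha\mapsto\bigl(u^\alpha(X,t_j),u^\alpha(-X,t_j)\bigr)_{j=1}^N$ is continuous from $\mathbb S^{2N}$ to $\R^{2N}$. By the Borsuk--Ulam theorem, it takes the same value at some pair $\alpha,-\alpha$. The solutions $u=u^\alpha$ and $\tilde u=u^{-\alpha}$ have the required properties.
\end{proof}

\begin{remark}
The results of \cite{LP} for the zero solution also cover the Degasperis--Procesi equation and other members of the $b$-family. Our proof depends on the second order problem \eqref{string}, and it does not decide the two-solution question for those equations.
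\end{remark}

\end{document}
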